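\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem*{theorem}{Theorem}
\newtheorem*{prop}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\FM}{\mathrm{FM}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oK}{\mathsf{K}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\Ger}{\mathsf{Ger}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{center}
{\LARGE\scshape The Boundary Operator Algebra of\\[2mm] Topological Open Membranes}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\section*{Abstract}

We determine the boundary operator algebra of the topological open membrane to all orders in perturbation theory, for an arbitrary quasi-Lie bialgebroid. The boundary correlators in the Lorenz gauge form an algebra over the chains of the little disks operad. We prove that it is the classical boundary algebra transported along Kontsevich's formality map. The path integral therefore performs a universal quantization, and its Drinfeld associator is the Alekseev--Torossian associator. The main step is an exact identity, which writes each of Kontsevich's integrals over the plane as a finite sum of Feynman integrals over the three-dimensional half space. The homotopy Lie brackets, found at leading order by Hofman and Park, are a part of this algebra that receives no corrections.

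\section{Introduction}

This paper concerns the boundary correlators of the topological open membrane \cite{park,hp0,hp}. The model is a three-dimensional theory of BF type whose couplings are the structure functions of a quasi-Lie bialgebroid. The basic example is the membrane coupled to a closed 3-form.

Hofman and Park \cite{hp} gauge fixed the model on a half space and computed the diagrams with one bulk vertex. They found that suitably integrated boundary correlators give the homotopy Lie ($L_\infty$) algebra of the quasi-Lie bialgebroid. They proposed that the higher orders define a universal quantization, in which a Drinfeld associator should appear. We will show that the path integral does define a quantization, and we will find out which one.

Let us explain what is meant by this. A correlator of $k$ boundary superfields is a differential form on the configuration space of $k$ points in the plane. The $L_\infty$ bracket is its integral over a single chain, the fundamental one. The integrals over all chains should form an $E_2$-algebra, which is the full operator algebra of the boundary string. Its classical limit is a commutative algebra with compatible brackets. Such a classical algebra can always be quantized abstractly, by choosing a formality map for the little disks operad \cite{tam,kon,cptvv}. For Lie bialgebras this leads to quantum groups \cite{tam2}. Every Drinfeld associator gives a formality map, and the brackets do not distinguish between them. Our result is that the membrane selects Kontsevich's map. By \cite{sw} this corresponds to the associator of Alekseev and Torossian \cite{at}.

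Several earlier works are close to ours. Zeng \cite{zeng} has studied the boundary algebras of a large class of such models, mainly at tree level, and generalized the two-point calculation of \cite{hp}. Loop corrections to brackets vanish when there are two topological directions \cite{gkw,ww,bg}. We use this in the form proved by Balduf and Gaiotto, who remarked that it also applies to defects. It gives the exactness of the $L_\infty$ brackets, but it does not evaluate correlators at separated points. Willwacher \cite{swiss} modelled the Swiss cheese operad by half-space integrals, using a hyperbolic propagator and additional integrated boundary vertices. He also gave a combinatorial model of the little disks by oriented graphs \cite{oriented}, which is close to the operad $\oM$ below. Integrals over oriented graphs enter the quantization of Lie bialgebras in \cite{mw}. Our map between graphs is modelled on the spanning tree maps of \v{Z}ivkovi\'c \cite{ziv}. A bulk-to-boundary reduction one dimension lower is discussed in \cite{cz}. To our knowledge the equality of integrals in Section~\ref{sec:plane}, and the identification of the boundary algebra that follows from it, are new.

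Section~\ref{sec:model} describes the model and states the result. Section~\ref{sec:comp} contains the calculation of the integrals. In Section~\ref{sec:ope} we assemble them into the operator algebra and finish the proof. A discussion follows, and one cohomology calculation is left to an appendix.

\section{The Model and its Boundary Algebra}\label{sec:model}

We take the gauge fixed theory from \cite{hp}, and recall only what is needed to write down its Feynman rules. Koszul signs are understood throughout.

\subsection{Fields and Classical Brackets}

The target is $T^*[2]L$, where $L=A[1]$ for a vector bundle $A\to M$. The basic coordinates $q^I=(X^i,\chi_a)$ have ghost numbers $0,1$, and their conjugates $p_I=(F_i,\psi^a)$ have ghost numbers $2,1$. The conjugate superfields vanish on the boundary. The boundary observables are thus the elements of $\CB=C^\infty(L)$. We work in a coordinate patch until Section~\ref{sec:global}.

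On a tensor product of functions, with factors labelled by $a,b,\dots$, define the commuting even operators
\[
 \Delta_{ab}=\sum_I\frac{\del}{\del q^I_{(b)}}\frac{\del}{\del p_I^{(a)}} .
\]
Let $\mu$ multiply the factors, and let $\mu_0$ be $\mu$ followed by setting $p=0$. The Poisson bracket is $[\cdot,\cdot]=\mu(\Delta_{12}-\Delta_{21})$. The interaction is a function $\gamma$ of ghost number 3 with
\begin{equation}\label{master}
 [\gamma,\gamma]=0,\qquad \gamma|_{p=0}=0 .
\end{equation}
Such a function is the same as a quasi-Lie bialgebroid \cite{roy}. The derived brackets
\begin{equation}
 \ell_k(f_1,\dots,f_k)=[\cdots[\gamma,f_1],\dots,f_k]\big|_{p=0}
\end{equation}
are odd, graded symmetric, and derivations in each argument. They form an $L_\infty$ algebra with differential $Q=\ell_1$ \cite{vor}.

We denote by $\oP$ the dg operad describing this structure. It is generated by a commutative product and by the $\ell_k$ with $k\ge2$, subject to the Leibniz rule, and its differential expresses the $L_\infty$ relations. Setting $\ell_k=0$ for $k\geq3$ gives a quasi-isomorphism from $\oP$ to the Gerstenhaber operad $\Ger$ \cite{mel}. The \emph{classical boundary algebra} is the $\oP$-algebra $\CB[[\hbar]]$ with brackets $\hbar^{k-1}\ell_k$.

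\subsection{Propagator and Correlators}

The worldvolume is $V=\C\times[0,\infty)$, with points $x=(z,h)$. We orient it by $-dh\,d^2z$, so that $\del V=\C$ has its usual orientation. In a fiber integral the fiber differentials are moved to the left. The symbol $\int_a$ for the integral over $x_a\in V$ is then odd.

Let $\Omega(z,y)$ be the solid angle form on $(\C\times\R)\setminus0$, normalized to total integral one. Identifying the odd worldvolume coordinates with differentials, the Lorenz gauge superpropagator of \cite{hp} is the closed 2-form
\begin{equation}\label{prop}
 \omega_{ab}=\Omega(z_a-z_b,h_a-h_b)+\Omega(z_a-z_b,h_a+h_b).
\end{equation}
We draw it as an edge $a\to b$, from a conjugate field to a basic field. It vanishes when $a$ is on the boundary. When $b$ is on the boundary it is twice the solid angle form, and has integral one over the hemisphere.

The correlator of $k$ boundary observables is
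\begin{equation}\label{corr}
 U_k(f_1,\dots,f_k)=\sum_{n\ge0}\frac{\hbar^{-n}}{n!}\int_1\!\cdots\!\int_n
 \mu_0\Bigl(e^{\hbar\sum\omega_{ab}\Delta_{ab}}\;
 \gamma_n\otimes\cdots\otimes\gamma_1\otimes f_1\otimes\cdots\otimes f_k\Bigr).
\end{equation}
Here $\gamma_a$ is the copy of $\gamma$ at $x_a$. The sum in the exponent is over bulk vertices $a$ and all vertices $b\ne a$. Factors of $i$ have been absorbed in $\hbar$. There are no self-contractions: the first term of \eqref{prop} is removed by point splitting, and the second is zero at coincident points.

By a \emph{graph} we will mean a directed graph without self-loops, with $k$ labelled boundary vertices and $n$ bulk vertices, in which no edge starts on the boundary. By \eqref{master} we also require that every bulk vertex has an outgoing edge. The bulk vertices are ordered, and reordering them multiplies the graph by the sign of the permutation. A graph $\Gamma$ enters \eqref{corr} through the form
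\[
 I(\Gamma)=\int_1\!\cdots\!\int_n\prod_{a\to b}\omega_{ab}.
\]

Let $\FM(k)$ be the Fulton--MacPherson compactification of the space of $k$ distinct points in $\C$, modulo translations and dilations. Its semialgebraic chains form a dg operad $C(\FM)$, whose algebras are the $E_2$-algebras. Let $C_{n,k}$ be the analogous compactification for $n$ bulk and $k$ boundary points in $V$. The two directions appearing in \eqref{prop} extend to semialgebraic maps $C_{n,k}\to S^2$. As in \cite{swiss}, $I(\Gamma)$ for $k\ge2$ is the fiber integral along $C_{n,k}\to\FM(k)$. It is a PA form in the sense of \cite{hltv}. Such forms are determined by their integrals over semialgebraic chains, and they obey Stokes' formula. For $k=1$ and $n>0$ we have $I(\Gamma)=0$ by dilation invariance.

\subsection{Formality and the Main Result}

We recall Kontsevich's construction \cite{kon,lv}. Let $\oK^c(k)$ be spanned by undirected graphs $G$ with $k$ external vertices, some internal vertices, and odd edges. A graph is set to zero if it has a self-loop, a double edge, an internal vertex of valence less than three, or a component without external vertices. The differential is the sum of the contractions $G/e$ of edges with an internal endpoint, where $e$ is first moved to the front. Put
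\[
 I_K(G)=\int_{\C^n}\prod_{vw\in G}\frac{d\phi_{vw}}{2\pi},\qquad \phi_{vw}=\arg(z_v-z_w),
\]
the integral being over the internal vertices. The duals $\oK(k)$ form a dg operad. The formality theorem states that the maps
\begin{equation}\label{zigzag}
 C(\FM)\xrightarrow{\ I_K\ }\oK\longleftarrow\Ger
\end{equation}
are quasi-isomorphisms of operads. The second map sends the product to the graph without edges and the bracket to a single edge. The cohomology in arity $k$ has total dimension $k!$. By \cite{sw}, the formality \eqref{zigzag} is homotopic to Tamarkin's for the Alekseev--Torossian associator.

\begin{theorem}
Let $\gamma$ satisfy \eqref{master}.
\begin{enumerate}
\item[(i)] Finitely many graphs contribute to each order of \eqref{corr} in $\hbar$. The maps $c\mapsto\int_cU_k$ make $(\CB[[\hbar]],Q)$ an algebra over $C(\FM)$.
\item[(ii)] For $k\ge2$ we have $\int_{\FM(k)}U_k=\hbar^{k-1}\ell_k$ exactly.
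\item[(iii)] There is a dg operad $\oM$ and a strictly commutative diagram of quasi-isomorphisms, both independent of $\gamma$,
\begin{equation}\label{diagram}
\begin{CD}
 C(\FM) @>{I}>> \oM @<{\iota}<< \oP\\
 @| @VV{Z^*}V @VVV\\
 C(\FM) @>{I_K}>> \oK @<<< \Ger .
\end{CD}
\end{equation}
The operad $\oM$ acts on $\CB[[\hbar]]$. This action restricts along $I$ to the algebra in (i), and along $\iota$ to the classical boundary algebra.
\end{enumerate}
\end{theorem}

In characteristic zero a quasi-isomorphism of operads induces an equivalence of the homotopy categories of algebras \cite{hin}. We can apply this to $Z^*$. It gives a $\oK$-algebra which is quasi-isomorphic to the membrane algebra over $C(\FM)$, and to the classical algebra over $\oP$. In other words, \emph{the boundary operator algebra is the classical algebra transported along \eqref{zigzag}.}

\section{Half-Space Computations}\label{sec:comp}

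In this section we evaluate the integrals that we need. The results do not depend on $\gamma$.

\subsection{Schwinger Parameters}\label{sec:schw}

Put $g(s)=e^{-\pi s^2}ds$ and $\tau(z)=g(\mathrm{Re}\,z)\,g(\mathrm{Im}\,z)$. Writing $\int_\lambda$ for the fiber integral over $0<\lambda<\infty$, we have
\begin{equation}\label{schw}
 \Omega(z,y)=\int_\lambda\tau(\lambda z)\,g(\lambda y),\qquad
 \frac{d\arg z}{2\pi}=\int_\lambda\tau(\lambda z).
\end{equation}
The two terms of the propagator have the same horizontal factor, so that
\begin{equation}\label{eta}
 \omega_{ab}=\int_\lambda\tau\bigl(\lambda(z_a-z_b)\bigr)\,\eta_{ab},\qquad
 \eta_{ab}=g\bigl(\lambda(h_a-h_b)\bigr)+g\bigl(\lambda(h_a+h_b)\bigr).
\end{equation}

We will often change the order of integration. Let $s_1,\dots,s_D$ be smooth semialgebraic functions on a semialgebraic manifold of dimension $D$. By the area formula, the integral of $|g(s_1)\cdots g(s_D)|$ is the Gaussian average of the number of nondegenerate preimages of a point in $\R^D$. These preimages are isolated, and the fibers of a semialgebraic map have a bounded number of components \cite{bcr}. Hence the integral is finite. After restricting the boundary points to a semialgebraic chain, each integrand below is a finite sum of such forms times bounded functions. Fubini's theorem therefore applies to the positions and the Schwinger parameters jointly.

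\subsection{Vertices of Low Valence}\label{sec:low}

The form $\omega_{ab}$ is pulled back from the space of pairs of points modulo horizontal translations and dilations, which has dimension at most three. So $I(\Gamma)=0$ if two edges join the same pair of vertices. If some component has no boundary vertex, the integrand is annihilated by contraction with a translation of that component, and again $I(\Gamma)=0$. A univalent bulk vertex gives zero because a 2-form is integrated over three dimensions.

A bivalent bulk vertex is either \emph{passing}, with one incoming edge, or a \emph{source}, with none. For distinct points $v,w$ we will show that
\begin{equation}\label{bival}
 \int_x\omega_{vx}\omega_{xw}=0,\qquad
 \Xi_{vw}:=\int_x\omega_{xv}\omega_{xw}
 =\Bigl(1-\frac{y}{\sqrt{|z|^2+y^2}}\Bigr)\frac{d\phi_{vw}}{2\pi},
\end{equation}
where $z=z_v-z_w$ and $y=h_v+h_w$. The second form is the superfield version of the deformed two-point function of \cite{hp}.

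Both integrals are 1-forms in the variables $h_v/|z|$, $h_w/|z|$ and $\phi_{vw}$. They are invariant under rotations and odd under complex conjugation. Each is therefore of the form $f(h_v/|z|,h_w/|z|)\,d\phi_{vw}$. We find their differentials from Stokes' formula. Both integrands vanish on $h_x=0$ and on the hemisphere at infinity. On a small sphere or hemisphere around a point $b$ the form $\omega_{xb}$ has integral $1$, while around a bulk point $\omega_{bx}$ has integral $-1$. The first integral is thus closed, and
\[
 d\,\Xi_{vw}=\omega_{vw}+\omega_{wv}=2\,\Omega(z,y).
\]
This proves \eqref{bival} up to constant multiples of $d\phi_{vw}$. If at least one of the points is in the bulk, smoothness at $z=0$, $h_v\neq h_w$ forces the constants to vanish.

Suppose that both points are on the boundary. The first integrand is then zero, and we need $\oint\Xi_{vw}=1$. This is an integral over $C_{1,2}$. Fix the translations and dilations by putting $x=(0,1)$. The orientation becomes $d^2z_v\,d^2z_w$, and we get a product of two hemisphere integrals, each equal to one.

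Define $\CE(s)=2\int_s^\infty e^{-\pi t^2}dt$, so that $\CE(0)=1$ and $d\CE=-2g$. One partial integration in $\lambda$ shows that \eqref{bival} is equivalent to
\begin{equation}\label{xischw}
 \Xi_{vw}=\int_\lambda\tau(\lambda z)\,\CE(\lambda y).
\end{equation}

We call a graph \emph{admissible} if no two edges join the same pair of vertices, every component contains a boundary vertex, and every bulk vertex is a bivalent source or at least trivalent. We have shown that $I$ vanishes on all other graphs.

\subsection{Loops and Brackets}\label{sec:loops}

Next we integrate over all the vertices of a graph, modulo translations and dilations. We need these numerical weights for $C_{n,k}$ with $n\ge1$, and for $n\ge2$ points in $\R^3$ with propagator $\Omega$. Disconnected graphs have weight zero, because one component can be translated relative to the others.

Consider a connected graph with $N+1$ vertices on a line, one of them fixed at the origin. Let $t_e$ be the difference of the endpoints of the edge $e$, and let
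\[
 \alpha_\Gamma=\int_{\R^N}\prod_eg(\lambda_et_e).
\]
This is a differential form in the $\lambda_e$. The theorem of Balduf and Gaiotto \cite{bg} states that $\alpha_\Gamma\wedge\alpha_\Gamma=0$ unless $\Gamma$ is a tree.

To apply it, we fix the horizontal translations by putting one $z$ equal to zero, and fix the remaining symmetries by conditions on the heights alone. We insert \eqref{schw} or \eqref{eta}, and integrate over the $z$'s first. The vertical factors do not involve them. The result thus contains the factor
\[
 \int_{\C^N}\prod_e\tau(\lambda_ez_e)=\pm\,\alpha_\Gamma\wedge\alpha_\Gamma ,
\]
and only trees survive.

In $\R^3$ a tree has form degree $2(n-1)$. This equals the dimension $3n-4$ only for a single edge. On $C_{n,k}$ the condition is $2(n+k-1)=3n+2k-3$, so that $n=1$. The graph is then the \emph{corolla}, with one edge from the bulk vertex to each boundary vertex. Its weight is a product of $k$ hemisphere integrals and equals one. Its operator in \eqref{corr} is $\hbar^{k-1}\ell_k$.

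This proves part (ii) of the theorem. Here $\FM(k)$ is oriented by fixing one point, moving a second counterclockwise on a circle around it, and letting the others range over $\C$. This is the cycle that defines the brackets in \cite{hp}.

\subsection{From the Half Space to the Plane}\label{sec:plane}

When the boundary points are kept apart, loops do contribute. The individual integrals are complicated, but certain sums of them can be found exactly.

Let $G$ be an undirected graph without self-loops, in which every component contains an external vertex. We place the external vertices on $\del V$ and the $n$ internal vertices in the bulk. For each internal vertex we introduce an odd variable $\eps_v$ of degree $-1$, and for external vertices we put $\eps_v=0$. Define
\begin{equation}\label{Z}
 \Theta_{vw}=\Xi_{vw}+\eps_v\,\omega_{vw}+\eps_w\,\omega_{wv},\qquad
 Z(G)=\prod_{v\ \mathrm{internal}}\Bigl(\int_v\frac{\del}{\del\eps_v}\Bigr)\prod_{vw\in G}\Theta_{vw}.
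\end{equation}
We read $Z(G)$ as a signed sum of membrane graphs, with an odd symbol $\int_a$ for each bulk vertex and an even symbol $\omega_{ab}$ for each edge. In each term every internal vertex chooses one of its edges as its outgoing edge, and no edge is chosen twice. The remaining edges are replaced by bivalent sources.

\begin{prop}
$I(Z(G))$ and $I_K(G)$ have the same integral over every semialgebraic chain of configurations of distinct boundary points.
\end{prop}

\begin{proof}
By \eqref{eta} and \eqref{xischw}, for an edge $e=vw$ we have $\Theta_e=\int_{\lambda_e}\tau(\lambda_ez_e)\,\sigma_e$, where
\[
 \sigma_e=\CE\bigl(\lambda_e(h_v+h_w)\bigr)-\eps_v\,\eta_{vw}-\eps_w\,\eta_{wv}.
\]
Write $\int_{h}=-\int_0^\infty$ for the vertical part of the integral over $V$, and put $J_v=\int_{h_v}\del/\del\eps_v$. The operators $J_v$ and the forms $\tau$ and $\sigma_e$ are even. Doing the vertical integrals first, we obtain
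\[
 I(Z(G))=\int_{\C^n}\int_{\lambda}F\prod_e\tau(\lambda_ez_e),\qquad F=J_1\cdots J_n\prod_e\sigma_e .
\]
By \eqref{schw} it is enough to prove that $F=1$. Since $J_v$ and $\sigma_e$ have degree zero, $F$ is a function of the $\lambda_e$. We may therefore calculate it with the $\lambda_e$ held fixed.

Let $\mathcal F_n$ be the space of polynomials in the $\eps_v$ that satisfy two conditions. Their coefficients are smooth forms on $[0,\infty)^n$, rapidly decreasing with all derivatives. Their pullback to each face $h_v=0$ is independent of $\eps_v$. This is a complex with differential
\[
 \delta=d-\sum_v\frac{\del}{\del\eps_v}.
\]
The product $\prod_e\sigma_e$ lies in $\mathcal F_n$. Indeed, $\eta_{vw}$ vanishes on $h_v=0$. Moreover $\sigma_{vw}$ and its derivatives are bounded by Gaussians in $h_v-h_w$, and every vertex is joined by a path to one of height zero. The product is also closed, because
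\[
 \delta\sigma_{vw}=-2g\bigl(\lambda(h_v+h_w)\bigr)+\eta_{vw}+\eta_{wv}=0 .
\]

Besides $J_v$, consider two more maps from $\mathcal F_n$ to $\mathcal F_{n-1}$. The first is the pullback $R_v$ to $h_v=0$, which is a chain map. The second is $H_v\beta=\int_{h_v}\beta|_{\eps_v=0}$. The identity $\int_hd\beta+d\int_h\beta=\beta|_{h=0}$ gives
\[
 \delta J_v\beta-J_v\delta\beta=\frac{\del\beta}{\del\eps_v}\Big|_{h_v=0}=0,\qquad
 \delta H_v+H_v\delta=R_v-J_v .
\]
So $J_v$ is a chain map homotopic to $R_v$. The composites $J_1\cdots J_n$ and $R_1\cdots R_n$ are then homotopic chain maps to $\mathcal F_0=\R$, and they agree on closed elements. We conclude that $F=\prod_e\CE(0)=1$.
\end{proof}

For example, with one internal vertex we have $\sigma_e=\CE(\lambda_eh)+\eps\,d\CE(\lambda_eh)$, and $F=-\int_0^\infty d\prod_e\CE(\lambda_eh)=1$. The sum over the choice of outgoing edge is the Leibniz rule for this total derivative.

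\section{Graphs and Operator Products}\label{sec:ope}

The proposition involves only special graphs. We now show that these determine the operator algebra for every interaction.

\subsection{The Operad of Membrane Graphs}

Let $\oM^c(k)$ be the span of all graphs with $k$ boundary vertices, modulo those that are not admissible. A graph with $E$ edges and $n$ bulk vertices appears in \eqref{corr} at order $r=E-n\ge0$ in $\hbar$. At most $r$ of its vertices have several outgoing edges. Let $n_1$ be the number with exactly one. In an admissible graph each of these has at least two incoming edges, so that $2n_1\le E\le n_1+2r$. Hence $n\le3r$, and there are finitely many admissible graphs at each order.

Call an edge $e:a\to b$ \emph{contractible} if $b$ is a bulk vertex, or if $e$ is the only outgoing edge of $a$. To form $\Gamma/e$, move $\int_a$ to the front, delete it together with $e$, and identify $a$ with $b$. A result with a self-loop is zero. We put
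\begin{equation}\label{diff}
 d\Gamma=\sum_{e\ \mathrm{contractible}}\Gamma/e .
\end{equation}
This preserves $r$. Contraction preserves the conditions on valence and connectedness, and it cannot remove a double edge. Two contractions that are possible in one order are possible in the other, with the opposite sign. Thus $d^2=0$.

Let $\oM(k)$ be the dual complex, consisting of formal series of admissible graphs. To compose two graphs, we insert the second at a boundary vertex of the first, and reattach the edges that ended there in all possible ways. This preserves admissibility. Dually, for a set $T$ of boundary vertices,
\begin{equation}\label{cocomp}
 \Gamma\longmapsto\sum_W\ \Gamma/(W\cup T)\otimes\Gamma|_{W\cup T}.
\end{equation}
The sum is over sets $W$ of bulk vertices all of whose outgoing edges end in $W\cup T$.

This map commutes with $d$. The only terms of the differential on the right that do not come from the left involve a bulk vertex $a$ whose single outgoing edge ends in the cluster. It can be contracted into the cluster as an outer vertex, or it can be included in the cluster as a univalent vertex, in which case the cluster is inadmissible. The first kind of term is matched by contracting the same edge in $\Gamma$ before applying \eqref{cocomp}: the merged vertex can belong to the cluster, and the edges that ended on $a$ then end on the collapsed vertex. The second kind is zero. A cluster with a passing vertex is also zero, and the two ways of removing that vertex by a contraction in $\Gamma$ cancel. So $\oM$ is a dg operad.

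We define $\iota:\oP\to\oM$ by sending the product to the graph without edges and $\ell_k$ to the corolla. The Leibniz rule is the rule for reattaching an edge. The admissible graphs that contract to a corolla are the trees with two bulk vertices, each having at least two outgoing edges. The sum of the compositions of two corollas consists of these trees, together with graphs in which two corollas share a boundary vertex. Each of the latter occurs twice, with opposite orders of the bulk vertices, and cancels. This is the $L_\infty$ relation, so $\iota$ is a map of dg operads.

\subsection{Ward Identities}\label{sec:ward}

We let a graph act on $\CB[[\hbar]]$ by the operator which multiplies its integral in \eqref{corr}. By the Leibniz rule this respects composition. Along $\iota$ it gives the classical boundary algebra. We have to show that both this action and $I$ respect the differentials.

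For the action, regard $U_k$ as a formal sum of all graphs with operator coefficients. Let $d'$ be the sum \eqref{diff}, minus the sum over deletions of a univalent bulk vertex, which is first moved to the front. The combination $\int_a\gamma_a$ is even. Each term of $d'U_k$ therefore has a factor $\gamma_a$ in front, with one distinguished contraction $\Delta_{ab}$. If we contract into a bulk vertex $b$, we obtain the new vertex
\[
 -\int_b\mu\,\Delta_{ab}(\gamma_a\otimes\gamma_b)=-\frac12\int_b[\gamma,\gamma]=0 .
\]
If we contract into a boundary vertex, $a$ has no other outgoing edge, and we obtain $Q$ acting on $f_b$. The deletions give $-Q$ acting on the whole product. Hence
\begin{equation}\label{ward}
 d'U_k+Q\,U_k-U_k\,Q=0 .
\end{equation}

The operator $d'$ preserves the span of the inadmissible graphs. It cannot remove a double edge or a component without boundary vertices. Contracting the edge of a univalent vertex cancels against deleting that vertex. The contractions of the two edges at a passing vertex cancel each other. So \eqref{ward} descends to $\oM^c(k)$, where $d'=d$. This says that $\oM$ acts on $(\CB[[\hbar]],Q)$ as a dg operad.

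For $I$, we apply Stokes' formula to the fiber of $C_{n,k}\to\FM(k)$, with $\Gamma$ admissible. There are three kinds of faces \cite{swiss}. Each contributes one of the weights of Section~\ref{sec:loops}, multiplied by the integral of the remaining graph.
\begin{enumerate}
\item Several bulk points collide in the bulk. The image terms between them vanish, so the weight is the one for $\R^3$. Only a single edge contributes, and it is contracted.
\item Some bulk points collapse to a point of $\del V$, which may be one of the insertions. An edge leaving the cluster gives zero, and otherwise the cluster has to be a corolla. Since every bulk vertex has an outgoing edge, it consists of one vertex whose only outgoing edge ends on the insertion.
\item Some bulk points go to infinity. An edge from the other points to them gives zero. The weight on $C_{m,1}$, where $m$ is their number, then requires a single univalent vertex. An admissible graph has none.
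\end{enumerate}
With $\int_a$ in front, the sphere or hemisphere in the first two cases contributes $+1$, as in Section~\ref{sec:low}. Therefore $dI(\Gamma)=I(d\Gamma)$.

Now let the boundary points in a set $T$ collide. The top-dimensional pieces of the fiber over this stratum correspond to the sets $W$ of bulk points that join them. An edge leaving the cluster gives zero, and an edge entering it becomes an edge to the collision point. So $I(\Gamma)$ factorizes according to \eqref{cocomp}. It follows that $I$ defines a map of dg operads $C(\FM)\to\oM$. This proves part (i) of the theorem.

\subsection{Comparison with Kontsevich's Graphs}

Formula \eqref{Z} defines a map $Z:\oK^c(k)\to\oM^c(k)$. Indeed, a double edge gives $\Theta_{vw}^2=0$, and an isolated internal vertex is killed by $\del/\del\eps_v$. Univalent and bivalent internal vertices become univalent and passing vertices. A component without external vertices remains one.

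We check that $Z$ is a chain map. There are two kinds of contractible edges in $Z(G)$. The first kind starts at a bivalent source. Contracting these edges replaces $\Xi_{vw}$ by $\omega_{vw}+\omega_{wv}$, where a term is omitted if it starts at an external vertex. On $\prod\Theta_e$ this is the derivation $\sum_v\del/\del\eps_v$. It gives zero, because each $\del/\del\eps_v$ is already present in \eqref{Z}.

The second kind is a chosen edge $e:v\to w$. Move $\Theta_e$ to the front, and let $\Pi(\eps_v,\eps_w)$ be the product of the other $\Theta$'s with $x_v=x_w$. If $w$ is external, the contraction leaves $\Pi(0,0)$, which gives $Z(G/e)$. If $w$ is internal, the two directions of $e$ together give
\[
 \int_w\frac{\del}{\del\eps}\bigl(\Pi(0,\eps)+\Pi(\eps,0)\bigr)=\int_w\frac{\del}{\del\eps}\,\Pi(\eps,\eps),
\]
and we again obtain $Z(G/e)$. Thus $dZ(G)=Z(dG)$.

The map $Z$ also respects cocomposition. In $\oK^c$ one sums over all ways of adding internal vertices to $T$ to form a cluster. Edges with both ends in the cluster go to the inner graph, and the other edges go to the outer graph. Denote the collapsed cluster by $*$, and apply \eqref{cocomp} to a factor $\Theta_{vw}$.
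\begin{itemize}
\item If both ends are outside, it stays $\Theta_{vw}$.
\item If only $v$ is inside, the term $\eps_v\omega_{vw}$ drops out and the source has to be outside. The result is $\Theta_{*w}$.
\item If both ends are inside, we get the inner $\Theta_{vw}$ and a term with the source outside. That term has a double edge to $*$ and vanishes.
\end{itemize}
This is the rule in $\oK^c$. Hence the dual map $Z^*:\oM\to\oK$ is a map of dg operads.

The proposition gives $I\circ Z=I_K$ on the interior of $\FM(k)$. On the boundary strata it follows by factorization and induction on $k$. This is the left square of \eqref{diagram}. For the right square, note that every bulk vertex in $Z(G)$ is a bivalent source or has one outgoing edge. A corolla therefore occurs only when $G$ is a single edge, and then with coefficient one. So $Z^*\iota$ sends $\ell_2$ to the bracket and the higher $\ell_k$ to zero. It also preserves the product.

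In Appendix~\ref{app} we show that $H(\oM^c(k))$ has total dimension $k!$. Since $I\circ Z=I_K$ is a quasi-isomorphism, $Z$ is injective on cohomology. By dimension it is bijective. The two squares then show that $I$ and $\iota$ are quasi-isomorphisms. This completes the proof of the theorem.

\subsection{Curved Targets}\label{sec:global}

The Feynman rules use coordinates on $L$. We remove this restriction by the usual method of formal geometry, following \cite{dol}.

Let $\CB'$ be the algebra of differential forms on $M$ with values in the infinite jets of sections of $\bigwedge A^*$. With its canonical flat connection it is a resolution of $\CB$. Connections on $TM$ and $A$ identify the jets with formal functions on the fibers of $TM\oplus A[1]$. In a local frame the flat connection is then $d_M+[\vartheta,\cdot]$, where $\vartheta$ is a 1-form on $M$ that is linear in the fiberwise momenta. Let $\gamma'$ be the jet of $\gamma$. The sum $\hat\gamma=\vartheta+\gamma'$ vanishes at $p=0$ and satisfies
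\[
 d_M\hat\gamma+\tfrac12[\hat\gamma,\hat\gamma]=0 .
\]

Use $\hat\gamma$ fiberwise in \eqref{corr}. The derivation of \eqref{ward} goes through with $d_M$ added to $Q$, since $d_M$ acting on a vertex cancels the term $-\frac12[\hat\gamma,\hat\gamma]$. Under a change of frame, $\hat\gamma$ transforms as a tensor up to a term bilinear in $q$ and $p$. In an admissible graph a vertex with one outgoing edge is differentiated at least twice in $q$, so this term never contributes. The action of $\oM$ on $\CB'[[\hbar]]$ is therefore globally defined.

The brackets $\ell_k$ with $k\ge2$ involve only $\gamma'$. Thus taking jets is a quasi-isomorphism of $\oP$-algebras $\CB\to\CB'$. With $\CB'$ in place of $\CB$, the theorem holds for every quasi-Lie bialgebroid.

\subsection{The 3-Form Model}

Let us return to the basic example, where $A=T^*M$ and $\CB$ is the algebra of polyvector fields. The couplings are a closed 3-form $c$ and a bivector $b$ obeying the twisted Poisson equation. The brackets were given in \cite{hp} up to terms of order $c^2$. Since $\gamma$ has no such terms, part (ii) shows that these remainders vanish. Part (iii) identifies all the other boundary operations, up to quasi-isomorphism and to all orders in $b$ and $c$.

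For $c=0$ the correlators themselves can be written down. The interaction is
\[
 \gamma=\psi^iF_i+b^{ij}F_i\chi_j+\tfrac12\del_kb^{ij}\psi^k\chi_i\chi_j
 =\tfrac12\pi^{IJ}p_Ip_J+\pi^{IJ}p_I\del_JS,
\]
with $\pi$ constant and $S=\frac12b^{ij}\chi_i\chi_j$. Put $\pi_{vw}=\pi^{IJ}\del_I^{(v)}\del_J^{(w)}$. The quadratic term only produces bivalent sources, each of which contributes $\hbar\,\Xi_{vw}\pi_{vw}$. The linear term is a vertex $S$ with one chosen outgoing edge. The graphs in \eqref{corr} thus combine into the sums \eqref{Z}, and the proposition gives
\begin{equation}
 U_k(f_1,\dots,f_k)=\sum_{n\geq0}\frac{\hbar^{-n}}{n!}\int_{\C^n}
 \mu\Bigl(e^{\frac{\hbar}{2\pi}\sum_{v<w}d\phi_{vw}\,\pi_{vw}}\;S^{\otimes n}\otimes f_1\otimes\cdots\otimes f_k\Bigr).
\end{equation}
This is the Feynman expansion of the Poisson sigma model on the plane. The reduction of the membrane to this model \cite{park,hp} is therefore an exact equality of correlators as differential forms. No field redefinition is needed.

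\section{Conclusions and Outlook}

We have found the boundary operator algebra of the topological open membrane to all orders. It is a universal quantization of the classical boundary algebra, given by the explicit convergent integrals \eqref{corr}. It is the quantization attached to the Alekseev--Torossian associator. The $L_\infty$ brackets are the classical ones, so the associator only shows up in correlators at separated points.

The mechanism in Section~\ref{sec:plane} resembles the way diagrams of stochastic quantization add up to ordinary Feynman diagrams \cite{pw}, with the distance to the boundary in the role of the fictitious time. In the Lorenz gauge this distance does not order the vertices. The homotopy between $J_v$ and $R_v$ takes the place of the sum over orderings.

Our results are perturbative, and they concern the flat half space. We have not treated curved worldvolumes. We have also not extracted a strict quasi-Hopf algebroid from the $E_2$-algebra. For Lie bialgebras such a passage is the subject of \cite{tam2}. In the membrane one expects it to be described by line operators on the boundary.

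\appendix
\section{Cohomology of the Membrane Graphs}\label{app}

We prove that $H(\oM^c(k))$ has total dimension $k!$. The method is the induction on the last boundary vertex used for $\oK^c$ in \cite{lv}. We work at a fixed order $r$, where the complexes are finite dimensional, and put $\oM^c(0)=\R$.

Split the admissible graphs into six classes, according to the edges that end at the boundary vertex $k$. If there is exactly one such edge, let $m$ be its starting point.
\begin{center}
\begin{tabular}{ll}
$X_0$: & no edge;\\
$X_1$: & one edge, and $m$ has no other outgoing edge;\\
$X_2$: & at least two edges;\\
$Y_0$: & one edge, and $m$ is bivalent with its other edge ending on the boundary;\\
$Y_1$: & one edge, and $m$ is bivalent with its other edge ending in the bulk;\\
$Y_2$: & one edge, and $m$ is at least trivalent with another outgoing edge.
\end{tabular}
\end{center}
We use the same letters for their spans. The space $X_0$ is a subcomplex isomorphic to $\oM^c(k-1)$. In $Y_0$ neither edge of $m$ is contractible. So $Y_0$ is a subcomplex consisting of $k-1$ shifted copies of $\oM^c(k-1)$. It is enough to show that the quotient by $X_0\oplus Y_0$ is acyclic.

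Filter this quotient by the number of bulk vertices, not counting $m$ in the classes $X_1$ and $Y_1$. The associated graded differential is the component
\[
 d_0:X_1\oplus Y_1\longrightarrow X_2\oplus Y_2 .
\]
The block $X_1\to X_2$ contracts $m\to k$. It is a bijection on graphs, because the incoming edges of $m$, of which there are at least two, become the edges at $k$. The block $Y_1\to Y_2$ contracts the other edge of $m$. It is also a bijection. Its inverse replaces the edge $w\to k$ by $w\leftarrow m\to k$, which keeps the valence of $w$ and leaves it with an outgoing edge. The block $Y_1\to X_2$ is zero, since $m\to k$ is not contractible there.

Hence $d_0$ is triangular and invertible, and the quotient is acyclic. Summing over $r$ gives $\dim H(\oM^c(k))=k\,\dim H(\oM^c(k-1))=k!$.

\end{document}
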